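\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Anomalous area loss of domains under alternating field pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferromagnetic domains shrink under field pulses of equal strength and alternating sign. The area is usually fitted by a linear plus an exponential function of the number of cycles, and the existing theory gives a loss per cycle proportional to the pulse duration $\tau$. We add thermal noise to the wall equation of that theory and treat it rigorously, in its small-slope form. For a weakly curved wall, we prove that the area lost is exactly a linear term plus a positive mixture of exponential relaxations. We also prove that for long pulses the loss per cycle is of order $\tau^{4/3}$, with matching upper and lower bounds valid for every cycle. The noiseless theory thus underestimates the loss by a factor that diverges with $\tau$. Finally, we show that in its first cycle a flat stripe loses or gains area on average according to the order of the pulses, and that it has no linear drift.
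\end{abstract}

\maketitle

\section{Introduction}

Magnetic memories rely on domains that keep their size while their walls are moved back and forth. Experiments in ultrathin films show that this is not guaranteed: a bubble driven by square pulses of zero mean loses area cycle after cycle~\cite{Dom19}.

Caballero~\cite{Cab} reproduced the effect in simulations of a disordered Ginzburg--Landau model. After $N$ cycles the area was well fitted by a linear function of $N$ plus a decaying exponential. A stripe showed no linear term, and a flat stripe lost or gained area depending on which pulse came first. The linear part was attributed to curvature, and the exponential part to disorder and to the initial state of the wall. The derivation of this functional form was left as an open problem.

The most developed analytical description is due to Domenichini, Kolton and co-workers~\cite{Dom21,Dom25}. Each element of the wall moves along its normal with velocity $V(H+\gamma\kappa)$. Here $V$ is the velocity--field characteristic, $\kappa$ the signed curvature and $\gamma$ the wall tension in field units. For pulses of amplitude $H_0$ and duration $\tau$, a large bubble then loses an area
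\begin{equation}
4\pi\gamma V'(H_0)\,\tau
\label{eq:old}
\end{equation}
in every cycle. This law is used to extract $\gamma$ from experiments. It neglects the fluctuations of the wall, and the observed decrease of the rate with $N$ was ascribed to roughening.

A driven wall with fluctuations is described by the Kardar--Parisi--Zhang (KPZ) equation~\cite{KPZ}. Under a constant drive its correlations spread over a distance of order $t^{2/3}$, as proved by Bal\'azs, Quastel and Sepp\"al\"ainen~\cite{BQS}. This does not determine what happens when the drive alternates, since each pulse may undo the effect of the previous one. Cycles of growth and erosion have been studied for their roughness exponents, exactly for linear equations and by approximate renormalization and simulation for nonlinear ones~\cite{Shapir}.

In this work we derive the area law of a wall that obeys the KPZ equation with an alternating drive. We prove that it has the linear-plus-exponential structure, with a mixture of relaxation rates. We also prove that for long pulses the factor $\tau$ in Eq.~(\ref{eq:old}) is replaced by $\tau^{4/3}$. To our knowledge both results are new. As in Eq.~(\ref{eq:old}), pinning enters only through coarse-grained coefficients. We do not treat repeated passage over the same frozen defects.

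Section~\ref{sec:model} defines the model and lists the known results that we use. Section~\ref{sec:dyn} states the area law, derives its functional form and treats the stripe. Section~\ref{sec:geo} proves the lower bound on the loss, which is the main step. Sections~\ref{sec:disc} and~\ref{sec:concl} discuss the consequences and limitations. Technical estimates are given in the appendices.

\section{Following a fluctuating wall through the field cycles}
\label{sec:model}

Let $u(x,t)$ be the position of the wall, with the domain lying below it. We expand the law $V(H+\gamma\kappa)$ for small slope and curvature, and add a unit space-time white noise $\xi$:
\begin{equation}
\partial_tu=\nu\,\partial_x^2u+s\,v\left[1+\tfrac12(\partial_xu)^2\right]+\sqrt{2\nu\chi}\,\xi .
\label{eq:phys}
\end{equation}
Here $v=V(H_0)$, $\nu=\gamma V'(H_0)$, and $s$ is the sign of the field. The stationary roughness is $\E[u(x)-u(0)]^2=\chi|x|$. We measure $u$, $x$ and $t$ in the units
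\begin{equation}
u_*=\frac{2\nu}{v},\qquad x_*=\frac{4\nu^2}{\chi v^2},\qquad t_*=\frac{8\nu^3}{\chi^2v^4},
\label{eq:units}
\end{equation}
and drop uniform velocities proportional to $s$, which cancel over a cycle. This gives
\begin{equation}
\partial_tu=\tfrac12\partial_x^2u+\tfrac s2(\partial_xu)^2+\xi .
\label{eq:kpz}
\end{equation}
All the results proved below concern Eq.~(\ref{eq:kpz}).

\subsection{Field protocol}

Following Ref.~\cite{Cab}, an AC cycle has three stages: a pulse $s=+1$ of duration $\tau$, a pulse $s=-1$ of duration $\tau$, and a pause $s=0$ of duration $t_0\ge0$. A wall that is frozen at zero field corresponds to $t_0=0$. We write $u_k$ for the wall after $k$ stages and $\sigma_k=\partial_xu_k$ for its slope.

A pulse acts through the Hopf--Cole formula
\begin{equation}
u_k(x)=s\ln\int Z(x,y)\,e^{s\,u_{k-1}(y)}\,dy ,
\label{eq:HC}
\end{equation}
where $Z$ is $e^{\tau/24}$ times the propagator over a time $\tau$ of the It\^o equation $\partial_tZ=\frac12\partial_x^2Z+s\xi Z$. The kernels of different pulses are independent and have the same law. A pause convolves the wall with the heat kernel $G_{t_0}$, of variance $t_0$, and adds an independent centered Gaussian field.

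Every stage preserves the order between two walls and commutes with uniform shifts. Its response $p_k(x,y)=\delta u_k(x)/\delta u_{k-1}(y)$ is therefore a probability density in $y$. It equals $G_{t_0}(x-y)$ for a pause, and
\begin{equation}
p_k(x,y)=Z(x,y)\,e^{s[u_{k-1}(y)-u_k(x)]}
\label{eq:p}
\end{equation}
for a pulse. The response $p(x,y)$ of several stages is the composition of these kernels.

We also use a \emph{ring} of length $L$, on which $\xi$ and $\sigma_0$ are $L$-periodic white noises. The mean slope is not constrained, so $u$ need not be periodic, but displacements of the wall are. The \emph{swept area} is the displacement integrated over one period. We always let $L\to\infty$ at fixed $\tau$, $t_0$ and number of cycles.

\subsection{Known properties of a single pulse}

Set $\ell=\tau^{2/3}$. We use the following facts.

\smallskip\noindent
\textbf{(P1) Tilt.} In law, adding $\theta x$ to the wall before a pulse turns $u_k(x)$ into $u_k(x+s\theta\tau)+\theta x+s\theta^2\tau/2$. This is the shear invariance of $Z$~\cite{AJRS}. Hence a complete cycle commutes in law with the addition of a linear function.

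\smallskip\noindent
\textbf{(P2) Stationarity and time reversal}~\cite{BG,GP}\textbf{.} White-noise slopes are invariant under every stage. On the ring, the stationary slope process run backwards is the process with $s\to-s$. The swept area is $J=s\mathcal I+W$. Here $\mathcal I$ is the renormalized space-time integral of $\sigma^2/2$, which is unchanged by the reversal, and $W=\iint\xi$ is independent of the slopes. Thus $(\sigma_0,\sigma_1,J)$ for the sign $s$ has the law of $(\sigma_1,\sigma_0,-J)$ for the sign $-s$. This triple determines the whole displacement $u_1-u_0$. A nonzero mean slope is reduced to zero by (P1).

\smallskip\noindent
\textbf{(P3) Stationary fluctuations}~\cite{BQS,BCFV}\textbf{.} On the line, with white-noise slopes and large $\tau$, we have $\E[u_1(0)-u_0(0)]^2\le C\ell$. The correlation $S(y)=\E[\sigma_1(0)\sigma_0(y)]$ satisfies $\int y^2S(y)\,dy\le C\ell^2$. By convexity of Eq.~(\ref{eq:HC}) in $u_0$, the solution started flat is at most the average of $u_1$ over a Brownian $u_0$ with $u_0(0)=0$. Therefore
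\begin{equation}
\E\Big[\ln\int Z(0,y)\,dy\Big]_+\le C\sqrt\ell .
\label{eq:flat}
\end{equation}

\noindent
\textbf{(P4) Long pulses}~\cite{Wu}\textbf{.} As $\tau\to\infty$, the field $\ell^{-1/2}\ln Z(\ell x,\ell y)$ converges in law, uniformly on compact sets, to a rescaled Airy sheet. The limit is continuous, and its value at each point is unbounded above.

\smallskip\noindent
\textbf{(P5) Polymer paths.} $Z(x,y)$ is the partition function of a directed polymer. Its law is stochastically increasing in the endpoints~\cite{AJRS}. For equal endpoints, the maximal transverse excursion divided by $\ell$ is tight as $\tau\to\infty$, under the noise-averaged law~\cite{DZ}.

\smallskip
We also use Harris' inequality, by which increasing functions of the noise are positively correlated, and Strassen's theorem, by which stochastically ordered laws have an ordered coupling~\cite{HS}.

\section{Domain dynamics}
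\label{sec:dyn}

Consider a weakly curved wall with stationary roughness,
\begin{equation}
u_0(x)=R\,m(x/R)+B(x).
\label{eq:init}
\end{equation}
Here $B$ is a two-sided Brownian motion, and $m''$ is continuous with compact support. The total turning of the wall is $\Theta=-\int m''$, which is positive for a convex domain. The area lost after $N$ cycles by a large domain is
\begin{equation}
\Delta A_N=\lim_{R\to\infty}\int\E\,[u_0(x)-u_{3N}(x)]\,dx .
\end{equation}

\begin{theorem}
\label{thm}
The limit exists and equals $\frac12\Theta\,w_N$, where $w_N$ does not depend on $m$. Write $a_N=w_N-w_{N-1}$ for the contribution of the $N$-th cycle.

(i) For all $\tau>0$ and $t_0\ge0$ there are a number $b\ge2\tau+t_0$ and a finite, nonzero, positive measure $\rho$ on $[0,1)$ such that
\begin{equation}
w_N=bN+\int\frac{1-z^N}{1-z}\,\rho(dz),\qquad a_N=b+\int z^{N-1}\rho(dz).
\label{eq:law}
\end{equation}

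(ii) There are numerical constants $c,C,\tau_0>0$ such that, for all $\tau\ge\tau_0$, $t_0\ge0$ and $N\ge1$,
\begin{equation}
c\,\tau^{4/3}\le b-t_0\le a_N-t_0\le C\,\tau^{4/3}.
\label{eq:43}
\end{equation}
If also $t_0\le\tau$, the transient has the same order: $a_1-a_2\ge c\,\tau^{4/3}$.
\end{theorem}

For comparison, a smooth wall without noise has $a_N=2\tau+t_0$ for all $N$. With $\Theta=2\pi$ and $t_0=0$, this is Eq.~(\ref{eq:old}) in physical units.

\subsection{Curvature response and area fluctuations}

Let $S_N(y)=\E\,p(0,y)$ be the mean response over $N$ cycles of the straight wall $u_0=B$. By (P1), only the deviation of a profile from its tangent can displace it on average. Appendix~\ref{app:curved} deduces from this that $\Delta A_N=\frac12\Theta w_N$, with
\begin{equation}
w_N=\int y^2S_N(y)\,dy .
\label{eq:w}
\end{equation}

We now express $w_N$ as a variance. The argument is known for a constant drive~\cite{BQS,GK} and applies to any sequence of stages. For the straight wall, let $X=u_{3N}-u_0$ and $\mathcal C(x)=\Cov(X(0),X(x))$. The increments of $u_0$ and of $u_{3N}$ over $[0,x]$ both have variance $x$. By Gaussian integration by parts their covariance is $\int S_N(y)(x-|y|)_+dy$, so $S_N$ is also the slope correlation. The variance of $X(x)-X(0)$ then gives
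\[
\mathcal C(0)-\mathcal C(x)=\int S_N(y)\min(|x|,|y|)\,dy .
\]
Appendix~\ref{app:loc} shows that $\mathcal C$ decays rapidly. Hence $\mathcal C(x)=\int S_N(y)(|y|-|x|)_+dy$ and $\int\mathcal C=w_N$. The same appendix shows that the covariance on the ring converges to $\mathcal C$ and decays uniformly in $L$. If $\mathcal A_N$ is the area swept in $N$ cycles on the ring, we obtain
\begin{equation}
w_N=\lim_{L\to\infty}L^{-1}\Var\mathcal A_N .
\label{eq:fr}
\end{equation}

\subsection{AC dynamics}
\label{sec:AC}

Let $(\cdot,\cdot)$ be the scalar product of functions of the white-noise slope on the ring. Let $T$ and $Q$ be the transition operators of a positive pulse and of a pause. By (P2) the negative pulse has operator $T^*$. The Ornstein--Uhlenbeck operator $Q$ is self-adjoint and positive. Therefore
\[
\mathsf M=Q^{1/2}\,TT^*\,Q^{1/2}
\]
is self-adjoint, with spectrum in $[0,1]$.

Let $J_n$ be the area swept by the two pulses of cycle $n$, and let $j(\sigma)=\E[J_1|\sigma_0=\sigma]$. A positive pulse followed by a negative one, run backwards, is again a positive pulse followed by a negative one. Hence $\E[J_1|\sigma_2=\sigma]=-j(\sigma)$, and $\E J_1=0$. The Markov property gives
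\[
\Cov(J_1,J_{n+1})=-\big(j,\,Q(TT^*Q)^{n-1}j\big)=-(\psi,\mathsf M^{n-1}\psi),\qquad\psi=Q^{1/2}j .
\]
Each pause sweeps an independent area of variance $Lt_0$. Taking second differences in Eq.~(\ref{eq:fr}), we find
\begin{equation}
a_n-a_{n+1}=\lim_{L\to\infty}\frac2L(\psi,\mathsf M^{n-1}\psi)=\int_{[0,1]}z^{n-1}\mu(dz).
\label{eq:spec}
\end{equation}
Here $\mu$ is the weak limit of the spectral measures of $\psi$, multiplied by $2/L$. The limit exists because all moments converge. Spectral representations of this kind are standard for reversible chains~\cite{KV}.

The noise integrals $W$ in (P2) are independent of the rest of $\mathcal A_N$, so $w_N\ge(2\tau+t_0)N$. The decreasing sequence $a_n$ therefore has a limit $b\ge2\tau+t_0$. Summing Eq.~(\ref{eq:spec}) over $n$ shows that $\rho(dz)=\mu(dz)/(1-z)$ is finite and carried by $[0,1)$, and gives Eq.~(\ref{eq:law}). Appendix~\ref{app:trans} proves that $\rho\ne0$, together with the bound on $a_1-a_2$.

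For the upper bound in Eq.~(\ref{eq:43}), note that $\Var J_1$ is at most four times the variance of the area swept by one pulse. Equation~(\ref{eq:fr}) for one pulse and (P3) give $a_N\le a_1\le t_0+4C\ell^2$.

The correlations between cycles are all negative. They could in principle cancel the whole term $\tau^{4/3}$ as $N\to\infty$. Section~\ref{sec:geo} shows that they do not.

\subsection{The stripe case}

Consider a stripe bounded by two distant, initially flat, periodic walls of length $L$. Its mean area changes by $2L\,\E u_{3N}(0)$, where each wall starts from $u_0=0$ and is measured outwards.

\begin{proposition}
For every $\tau>0$ the first cycle strictly reduces the mean area of the stripe. Reversing the order of the pulses reverses the sign of the mean area change, for every $N$. Moreover $|\E u_{3N}(0)|\le\sqrt{\pi L/8}$ for all $N$, so there is no linear term.
\end{proposition}

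\pf Let $d=\E\ln\int Z(0,y)dy$, so that $\E u_1(y)=d$ for all $y$. Let $Z_2$ be the kernel of the second pulse. Jensen's inequality gives
\[
u_2(0)\le-\ln\int Z_2(0,y)\,dy+\frac{\int Z_2(0,y)\,u_1(y)\,dy}{\int Z_2(0,y)\,dy},
\]
strictly unless $u_1$ is constant. Since $Z_2$ is independent of $u_1$, we get $\E u_2(0)<-d+d=0$. The pause preserves the mean. The symmetry $u\to-u$ exchanges the two orders of the pulses.

For the last claim, start a second wall from a Brownian bridge $\beta$ with $\beta(0)=0$. Its slope is stationary, so its mean displacements in the two pulses are opposite. The order $\beta-\max\beta\le0\le\beta-\min\beta$ is preserved by the dynamics, and $\E\max\beta=\sqrt{\pi L/8}$. \epf

These signs agree with the simulations of Ref.~\cite{Cab}, in which the stripe loses area when the expanding pulse comes first.

\section{Domain wall geometry and the lower bound}
\label{sec:geo}

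We decompose $\mathcal A_N$ into martingale increments, one for each stage. Given the history up to stage $k$, the mean of $\mathcal A_N$ is $F(u_k)-\int_0^Lu_0$, where
\[
F(u)=\int_0^Lu\,dx+f(\partial_xu)
\]
and $f$ is the mean area swept in the remaining stages. The increment is $\Delta_k=F(u_k)-\E[F(u_k)|u_{k-1}]$, and $\Var\mathcal A_N\ge\sum_k\E\Delta_k^2$. A pause contributes at least $Lt_0$ through its noise integral $W$. We will show that, for large $\tau$ and then large $L$, every pulse contributes
\begin{equation}
\E\Delta_k^2\ge cL\ell^2,
\label{eq:goal}
\end{equation}
with a numerical constant $c$. By Eq.~(\ref{eq:fr}) this gives $b\ge t_0+2c\tau^{4/3}$.

The functional $F$ depends on all later cycles and is not known explicitly. We use only that $f$ is translation invariant and that $F$ is increasing. Its \emph{sensitivity} $\omega(x)=\delta F/\delta u(x)$ to periodic perturbations satisfies
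\[
\omega\ge0,\qquad\int_0^L\omega=L,\qquad\E\,\omega(x)=1,\qquad\omega(x)=1-\partial_xD_xf,
\]
where $D_x=\delta/\delta\sigma(x)$. By Appendix~\ref{app:loc}, $f$, $Df$ and $\omega$ are square integrable for large $L$.

The danger is that $\omega$ might be concentrated where the wall is exceptionally rough and a pulse cannot lift it. We first rule this out. We then show that a pulse lifts a typical piece of wall with a probability bounded away from zero.

\subsection{Roughness at the sensitive points}

In this subsection the slope of $u$ is white noise.

\begin{lemma}
\label{lem:id}
For every functional $\Psi(\sigma)$ with $\Psi$ and $D\Psi$ square integrable,
\begin{equation}
\E\int_0^L\omega(x)\,D_x\Psi\,dx=\E\int_0^LD_x\Psi\,dx .
\label{eq:id}
\end{equation}
\end{lemma}

\pf Expand $f$ and $\Psi$ in Wiener chaos, with symmetric kernels whose Fourier coefficients are $f_n(k_1,\dots,k_n)$ and $\Psi_n(k_1,\dots,k_n)$. The two sides of Eq.~(\ref{eq:id}) differ by
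\[
\E\int\partial_xD_xf\;D_x\Psi\,dx=\sum_nn\,n!\sum_{k_1,\dots,k_n}ik_1\,f_n\overline{\Psi_n}.
\]
The sum converges absolutely because $\omega$ and $D\Psi$ are square integrable. By symmetry we may replace $nk_1$ by $k_1+\dots+k_n$. This total momentum vanishes wherever $f_n\ne0$, because $f$ is translation invariant. \epf

We measure the roughness around the origin by
\[
\Lambda(u)=\sup_{y\in\mathbb R}\frac{|u(y)-u(0)|}{\sqrt\ell+|y|/\sqrt\ell}.
\]
Let $g(x)=\sqrt\ell\,(1-|x|/\ell)_+$ be a tent of area $\ell^{3/2}$, repeated with period $L$.

\begin{lemma}
\label{lem:tent}
There are numerical constants $K,c_1>0$ such that, for $L\ge4\ell$,
\[
\E\big[(F(u+g)-F(u))\,\mathbf 1_{\Lambda(u)\le K}\big]\ge c_1\ell^{3/2}.
\]
\end{lemma}

\pf \emph{Step 1: one interval.} Let $I$ be an interval with $|I|\le L$. Let $Y_0$ be the increment of $u$ across $I$, let $\osc_Iu=\max_Iu-\min_Iu$, and set $Y=\osc_Iu+2Y_0$. On $I$ we have $D_xY_0=1$ and $1\le D_xY\le3$. Both derivatives vanish outside $I$.

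Write $\omega(I)=\int_I\omega$. Lemma~\ref{lem:id} with $\Psi=Y_0|Y_0|/2$ and with $\Psi=Y|Y|/2$ gives
\[
\E[\omega(I)|Y_0|]=|I|\,\E|Y_0|,\qquad\E[\omega(I)|Y|]\le3|I|\,\E|Y| .
\]
By Brownian scaling, $\E[\omega(I)\osc_Iu]\le C|I|^{3/2}$. Take $I=[-2r,2r]$, which contains $[x-r,x+r]$ for every $|x|\le r$. Translation invariance gives
\begin{equation}
\E\big[\omega(0)\osc_{[-r,r]}u\big]\le C\sqrt r,\qquad r\le L/4 .
\label{eq:osc}
\end{equation}

\emph{Step 2: all scales.} Let $O$ be the largest oscillation of $u$ over an interval of length $L$. It is translation invariant, so $\E[\omega(0)O]=\E O\le C\sqrt L$. For $|y|\ge L/8$ we have $|u(y)-u(0)|\le9|y|O/L$. With $r_i=2^i\ell$ for $i\ge0$, it follows that
\[
\Lambda(u)\le\sum_{r_i\le L/4}\frac{2\sqrt\ell}{r_i}\osc_{[-r_i,r_i]}u+\frac{9\sqrt\ell}{L}\,O .
\]
By Eq.~(\ref{eq:osc}), $\E[\omega(0)\Lambda]$ is bounded by a numerical constant. Moving the origin by at most $\ell$ changes $\Lambda$ by at most a factor $4$. Hence $\E[\omega(x)\Lambda]\le C_1$ for all $|x|\le\ell$. With $K=2C_1+1$, Markov's inequality gives
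\begin{equation}
\E\Big[\mathbf 1_{\Lambda\le K-1}\int_0^L\omega g\Big]\ge\tfrac12\ell^{3/2}.
\label{eq:mass}
\end{equation}

\emph{Step 3: a finite lift.} We have $F(u+g)-F(u)=\int_0^1d\alpha\int_0^L\omega(x;u+\alpha g)\,g(x)\,dx$. Since $\Lambda(g)\le1$, the condition $\Lambda(u+\alpha g)\le K-1$ implies $\Lambda(u)\le K$. By the Cameron--Martin formula, the slope of $u+\alpha g$ has density
\[
\exp\Big\{\alpha\,\frac{2u(0)-u(\ell)-u(-\ell)}{\sqrt\ell}-\alpha^2\Big\}
\]
with respect to white noise. This density is at least $e^{-4K}$ when $\Lambda\le K-1$. The lemma follows from Eq.~(\ref{eq:mass}), with $c_1=e^{-4K}/2$. \epf

\subsection{Lifting the wall with one pulse}

The symmetry $u\to-u$, $F(u)\to-F(-u)$ preserves the properties of $F$ that we use. It therefore suffices to treat a positive pulse. We relabel the walls before and after it as $u_0$ and $u_1$, and set $\bar u_0=\int_0^1u_0$. We take $\tau$ large, and then $L$ large.

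\begin{lemma}
\label{lem:back}
There is a numerical constant $M_0$ such that, on the event $\Lambda(u_1)\le K$,
\[
\Prob\big(u_1(0)-\bar u_0\le M_0\sqrt\ell\,\big|\,\sigma_1\big)\ge\tfrac12 .
\]
\end{lemma}

\pf By (P2), given $\sigma_1$, the wall $u_0-u_1(0)$ is distributed as the result of a negative pulse applied to $u_1-u_1(0)$. Put $\theta=K/\sqrt\ell$. For $x\in[0,1]$, the variable $u_1(0)-u_0(x)$ thus has the conditional law of
\[
\ln\int Z(x,y)\,e^{u_1(0)-u_1(y)}dy\le2K\sqrt\ell+\ln\sum_\pm\int Z(x,y)\,e^{\pm\theta(y-x)}dy,
\]
with an independent $Z$. By (P1), the logarithm of each integral on the right has the law of $\theta^2\tau/2+\ln\int Z(0,y)dy$, and $\theta^2\tau=K^2\sqrt\ell$. Equation~(\ref{eq:flat}) extends to long rings by Appendix~\ref{app:loc}. The positive part of $u_1(0)-u_0(x)$ therefore has conditional mean at most $C\sqrt\ell$. Averaging over $x$ and applying Markov's inequality proves the lemma. \epf

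\begin{lemma}
\label{lem:event}
For every $M$ there are $p_0>0$ and $r_0>1$ with the following property. For all large $\tau$ there is an increasing event $\mathcal E$, depending only on the noise of the pulse in the strip $|x|<r_0\ell$, such that $\Prob(\mathcal E)\ge p_0$ and, on $\mathcal E$,
\begin{equation}
\ln Z(x,y)\ge M\sqrt\ell\qquad\text{for all }|x|,|y|\le\ell .
\label{eq:high}
\end{equation}
This holds on the line and on every ring with $L\ge2r_0\ell$.
\end{lemma}

\pf Work first on the line. Each point of $[-1,1]^2$ has a neighborhood on which the limit field in (P4) exceeds $M+1$ with positive probability. Cover the square by finitely many such neighborhoods. The corresponding events for $Z$ are increasing in the noise. By (P4) and Harris' inequality, there is $p_0>0$ such that Eq.~(\ref{eq:high}), with $M+1$ in place of $M$, has probability at least $2p_0$ for large $\tau$.

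Let $Z^\circ\le Z$ be the partition function restricted to paths that stay in the strip. Then $1-Z^\circ/Z$ is the probability that the polymer leaves the strip. By (P5), for all $|x|,|y|\le\ell$ it is at most the sum of the exit probabilities of the polymers from $\ell$ to $\ell$ and from $-\ell$ to $-\ell$. For large $r_0$ this sum has mean at most $p_0/2$. It then exceeds $1/2$ with probability at most $p_0$.

Define $\mathcal E$ by Eq.~(\ref{eq:high}) with $Z^\circ$ in place of $Z$. Its probability is at least $p_0$ once $\sqrt\ell\ge\ln2$. It is increasing and depends only on the noise in the strip, which has the same law on the ring. \epf

We can now prove Eq.~(\ref{eq:goal}). Take $M=M_0+2K+1$. By Harris' inequality, the law of $Z$ conditioned on $\mathcal E$ dominates the unconditioned law. By Strassen's theorem there is a pair $Z\le Z'$, independent of $u_0$, in which $Z$ has the original law and $Z'$ the conditioned one. Let $u_1\le u_1'$ be the walls that they produce from $u_0$. Equation~(\ref{eq:high}) and Jensen's inequality give
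\[
u_1'(x)\ge\bar u_0+M\sqrt\ell\qquad\text{for }|x|\le\ell .
\]

Let $\mathcal G$ be the event that $\Lambda(u_1)\le K$ and $u_1(0)-\bar u_0\le M_0\sqrt\ell$. On $\mathcal G$ we have $u_1+g\le\bar u_0+M\sqrt\ell$ for $|x|\le\ell$. Since $u_1'-u_1$ is periodic and nonnegative, $u_1'\ge u_1+g$ everywhere on this event. As $F$ is increasing,
\begin{align*}
\E[\Delta_k\mathbf 1_{\mathcal E}]&=\Prob(\mathcal E)\,\E[F(u_1')-F(u_1)]\\
&\ge\Prob(\mathcal E)\,\E\big[(F(u_1+g)-F(u_1))\mathbf 1_{\mathcal G}\big]\ge\tfrac12\Prob(\mathcal E)\,c_1\ell^{3/2}.
\end{align*}
In the last step we conditioned on $\sigma_1$, which determines $F(u_1+g)-F(u_1)$, and used Lemmas~\ref{lem:back} and~\ref{lem:tent}.

The ring contains $n=\lfloor L/(2r_0\ell)\rfloor$ disjoint translates of the strip. Their events are independent, and each has the same covariance with $\Delta_k$. Bessel's inequality, used here as in the variance bounds of Newman and Piza~\cite{NP}, gives
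\[
\E\Delta_k^2\ge n\,\frac{\E[\Delta_k\mathbf 1_{\mathcal E}]^2}{\Prob(\mathcal E)}\ge\frac{p_0c_1^2}{16\,r_0}\,L\ell^2 .
\]
The constants do not depend on $k$, $N$, $\tau$ or $t_0$. This proves Eq.~(\ref{eq:goal}), and with it Eq.~(\ref{eq:43}).

\section{Discussion}
\label{sec:disc}

Let us restore the units of Eq.~(\ref{eq:units}) and take $t_0\le\tau$. For $\tau\gg t_*$, the area lost in any cycle lies between two numerical multiples of
\begin{equation}
\Theta\,\chi^{2/3}(v\tau)^{4/3}.
\label{eq:physlaw}
\end{equation}
This scale is fixed by the distance $v\tau$ traveled in a pulse and by the roughness amplitude $\chi$, both of which can be read from images. The coefficient $\nu=\gamma V'(H_0)$, which controls Eq.~(\ref{eq:old}), has dropped out. A tension inferred from Eq.~(\ref{eq:old}) in this regime would be too large by a factor of order $(\tau/t_*)^{1/3}$. Varying $\tau$ at fixed $H_0$ distinguishes the two laws.

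The fit of Refs.~\cite{Dom19,Cab} is Eq.~(\ref{eq:law}) with $\rho$ approximated by a single atom. The theorem fixes the signs of both terms, and they are the observed ones. It also gives tests without adjustable parameters. Successive differences of the loss per cycle must alternate in sign, and $a_{N+1}^2\le a_Na_{N+2}$. In Theorem~\ref{thm} the local roughness is stationary throughout. A decaying transient in the area is therefore not by itself evidence of roughening, or of a change in the disorder correlation length.

The effect requires sufficiently strong fluctuations. The clean simulations of Ref.~\cite{Cab} have $\nu=1$, $v=\sqrt2H_0\simeq0.07$, and $\chi\simeq0.01$, the ratio of temperature to wall energy. This gives $t_*\simeq3\times10^9$, far above their pulse duration $\tau=1860$, and those runs indeed show a purely linear loss.

Our results have three limitations. First, the noise is renewed in every pulse. Frozen defects that the wall meets repeatedly fall outside the proof, so we do not account for the large roughness exponents of Refs.~\cite{Dom19,Cab}. Nor do we claim that our mechanism dominates in those samples.

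Second, the wall is a graph of small slope. Setting $\Theta=2\pi$ for a closed bubble assumes that the contributions of its arcs add, which is natural in an isotropic film but is not proved here.

Third, the radius tends to infinity before $N$ does, so the final collapse of a bubble is not described.

\section{Conclusions and perspectives}
\label{sec:concl}

We have derived the area law of a fluctuating wall under alternating pulses. Its linear-plus-exponential structure follows from the fact that the contracting pulse is the time reverse of the expanding one. For long pulses, every cycle removes an area of order $\tau^{4/3}$, because later pulses cannot cancel the fluctuations that each pulse creates. The same model explains why a flat stripe responds to the order of the pulses.

It remains to determine the measure $\rho$, and to decide whether $b/\tau^{4/3}$ converges to a universal constant. It would also be useful to follow the crossover to the case in which frozen defects correlate the noise of successive pulses.

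\appendix

\section{Moments and locality}
\label{app:loc}

Here $u_0$ is a Lipschitz function vanishing at the origin, with or without an added Brownian motion. Constants may depend on $\tau$, $t_0$, the number of stages, the Lipschitz constant and the parameters $q\ge1$ and $\epsilon>0$ below. The bounds hold on the line and uniformly on all sufficiently long rings. We write $\|\cdot\|_q$ for the $L^q$ norm.

\emph{Moments.} By shear invariance, the law of $\tilde Z(x,y)=Z(x,y)/G_\tau(x-y)$ does not depend on $x$ and $y$. All its positive and negative moments are finite~\cite{AJRS,neg}. These estimates depend on the noise only through exponential moments of the intersection local time of two Brownian bridges, which are bounded uniformly over periods $L\ge1$. We claim that
\begin{equation}
\big\|e^{\pm[u_k(y)-u_k(x)]}\big\|_q\le Ce^{\epsilon(x-y)^2},\qquad\big\|e^{\pm[u_k(x)-u_{k-1}(x)]}\big\|_q\le C .
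\label{eq:mom}
\end{equation}
The first bound holds for $k=0$, since the Gaussian increment has variance at most $|x-y|+|x-y|^2/L$. For a pulse,
\[
e^{s[u_k(x)-u_{k-1}(x)]}=\int G_\tau(x-y)\,\tilde Z(x,y)\,e^{s[u_{k-1}(y)-u_{k-1}(x)]}\,dy .
\]
Apply Jensen's inequality to the convex functions $t^{\pm q}$, and use the independence of $\tilde Z$ and $u_{k-1}$. The first bound at stage $k-1$, with small $\epsilon$, then gives the second at stage $k$. A pause is treated in the same way. H\"older's inequality gives the first bound at stage $k$, which closes the induction.

From Eq.~(\ref{eq:p}) we obtain, for a pulse and for the composed response,
\begin{equation}
\big\|[p_k(x,y)/G_\tau(x-y)]^{\pm1}\big\|_q\le Ce^{\epsilon(x-y)^2},\qquad\|p(x,y)\|_q\le Ce^{-c(x-y)^2}.
\label{eq:ker}
\end{equation}
The derivative of the displacement $X(x)$ along a slope perturbation $\phi$ is $\int dy\,p(x,y)\int_x^y\phi$. Equations~(\ref{eq:mom}) and~(\ref{eq:ker}) therefore justify the Gaussian integrations by parts in the main text, and show that $f$, $Df$ and $\omega$ are square integrable.

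\emph{Locality.} Take two systems, each on the line or on a ring with $L\ge2r$. Suppose that their noises and initial profiles agree on $[-r,r]$. Then
\begin{equation}
\|u_k(x)-u_k'(x)\|_q\le Ce^{-cr^2}\qquad\text{for }|x|\le r_k=2^{-k-1}r .
\label{eq:loc}
\end{equation}

To see this, note that both pulse kernels dominate the common kernel restricted to paths in $[-r,r]$. The mean difference is $e^{\tau/24}$ times the heat-kernel weight of the paths that leave this interval. For $|x|,|y|\le r/2$ it is at most $Ce^{-cr^2}$. Interpolation with higher moments gives the same form of bound for $\|Z-Z'\|_q$.

Now assume Eq.~(\ref{eq:loc}) at stage $k-1$, and split the integrals giving $e^{su_k(x)}-e^{su_k'(x)}$ at $|y|=r_{k-1}$. The inner part is bounded by the induction hypothesis and the bound on $Z-Z'$. The outer part is bounded by the Gaussian decay of $G_\tau(x-y)$. Finally, use $|\ln\alpha-\ln\beta|\le|\alpha-\beta|(\alpha^{-1}+\beta^{-1})$. The additional factors arising from H\"older's inequality are at most $Ce^{\epsilon r^2}$ by Eq.~(\ref{eq:mom}), and we choose $\epsilon$ small. A pause is linear, and the same splitting applies to it.

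Resampling the data outside $[-r,r]$ shows that $X(0)$ lies within $Ce^{-cr^2}$, in $L^2$, of a function of the data inside. Data in disjoint intervals are independent. Hence $|\Cov(X(0),X(x))|\le Ce^{-cx^2}$ on the line, and for $|x|\le L/2$ on the ring. Coupling the ring to the line with $r=L/2$ shows that the covariances converge. It also transfers Eq.~(\ref{eq:flat}) to long rings.

\section{Area lost by a weakly curved wall}
\label{app:curved}

Fix $x=R\hat x$. At a distance $y$ from $x$, the mean profile in Eq.~(\ref{eq:init}) deviates from its tangent by
\[
d_R(y)=R\,m(\hat x+y/R)-R\,m(\hat x)-m'(\hat x)\,y .
\]
By (P1) and translation invariance, $\E X(x)$ equals the mean displacement at the origin of the wall $B+d_R$. The mean displacement of $B$ vanishes. Hence
\[
\E X(R\hat x)=\int_0^1d\alpha\int\E\,p^{\alpha}(0,y)\,d_R(y)\,dy,
\]
where $p^\alpha$ is the response around $B+\alpha d_R$.

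The functions $d_R$ are uniformly Lipschitz and tend to zero pointwise. Dominated convergence in Eq.~(\ref{eq:HC}), stage by stage, shows that each one-stage response converges to that of the straight wall. Equation~(\ref{eq:ker}) provides uniform integrability and Gaussian decay. Since $R\,d_R(y)\to m''(\hat x)y^2/2$ and $|R\,d_R(y)|\le Cy^2$,
\[
R\,\E X(R\hat x)\longrightarrow\tfrac12m''(\hat x)\int y^2S_N(y)\,dy .
\]
If $\hat x$ is at distance $r$ from the support of $m''$, then $d_R(y)=0$ for $|y|\le Rr$. The left side is then at most $Ce^{-cr^2}$ in absolute value, for all $R\ge1$. We may therefore integrate over $\hat x$, which gives $\Delta A_N=\frac12\Theta w_N$.

\section{Size of the transient}
\label{app:trans}

By Eq.~(\ref{eq:spec}), $a_1-a_2=\lim2(\psi,\psi)/L$. We bound this from below by showing that a tall spike gains area during the two pulses.

Let $\phi\ge0$ be a Lipschitz function supported in an interval of length $\lambda$, and let $\varphi=G_{t_0/2}*\phi$. The Cameron--Martin density $\mathcal R=\exp(\int\phi'\sigma-\frac12\int\phi'^2)$ satisfies $(\psi,\mathcal R-1)=\E\,j(\sigma+\varphi')$, with $\varphi$ periodized.

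On the line, let $\delta_k\ge0$ be the change in $u_k$ caused by adding $\varphi$ to $u_0=B$. Monotonicity and Eq.~(\ref{eq:loc}), applied to compactly supported minorants of $\varphi$, give
\[
\liminf_{L\to\infty}\E\,j(\sigma+\varphi')\ge\Gamma,\qquad\Gamma=\int\E\,\delta_2(x)\,dx-\int\phi .
\]
Disjoint translates of $\mathcal R-1$ are orthogonal. If $\Gamma>0$, Bessel's inequality gives
\begin{equation}
a_1-a_2\ge\frac{2\,\Gamma^2}{\lambda\,\big(e^{\int\phi'^2}-1\big)} .
\label{eq:trans}
\end{equation}

\emph{Any pulse duration.} Take $\phi=A\phi_1$, where $\phi_1$ is fixed so that $\varphi\ge A$ on $[0,1]$. Let $h(y)=\int_0^1p_1(y,z)\,dz$. From Eq.~(\ref{eq:HC}),
\[
e^{\delta_1(y)}=\int p_1(y,z)\,e^{\varphi(z)}dz\ge\max\{1,e^Ah(y)\}\ge e^{A/2}h(y)^{1/2},
\]
and therefore
\[
e^{-\delta_2(x)}=\int p_2(x,y)\,e^{-\delta_1(y)}dy\le e^{-A/2}\int p_2(x,y)\,h(y)^{-1/2}dy .
\]
By Eq.~(\ref{eq:ker}), the moments of $p_2$ decay as $e^{-y^2/2\tau}$ and those of $h^{-1/2}$ grow at most as $e^{y^2/4\tau}$, up to factors $e^{\epsilon y^2}$. The last integral thus has finite mean, locally uniformly in $x$. Hence $\E\delta_2(x)\ge A/2-C(x)$, with $C(x)$ locally bounded and independent of $A$.

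Integrating over an interval of length $4\int\phi_1$ shows that $\Gamma>0$ for large $A$. Thus $a_1>a_2$ and $\rho\ne0$.

\emph{Long pulses.} Let $t_0\le\tau$ and $\phi(x)=2A\sqrt\ell\,(1-4A|x|/\ell)_+$, where $A$ is a numerical constant chosen below. Then
\[
\int\phi=\tfrac12\ell^{3/2},\qquad\int\phi'^2=32A^3,\qquad\lambda=\frac{\ell}{2A}.
\]
Since $\sqrt{t_0}\le\ell^{3/4}$, we have $\varphi\ge A\sqrt\ell$ on $[0,1]$ for large $\tau$. Given $r$, (P4) allows us to choose $A$ so that $u_1+\delta_1\ge r\sqrt\ell$ on $[-r\ell,r\ell]$ with probability at least $3/4$. On that event, for every $y$,
\[
e^{-u_1(y)-\delta_1(y)}\le e^{-r\sqrt\ell}\Big[1+\sum_\pm e^{-u_1(y)\pm y/\sqrt\ell}\Big].
\]

Integrate this inequality against the kernel $Z(x,y)$ of the second pulse, with $|x|\le\ell$. By (P1) and (P3), the logarithms of the three resulting integrals have positive parts of mean at most $C\sqrt\ell$. The same bound holds for $\E|u_2(x)|$, and $C$ does not depend on $r$ or $A$. For a large enough numerical $r$, Markov's inequality then gives $\delta_2(x)\ge\sqrt\ell$ with probability at least $1/2$.

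It follows that $\Gamma\ge\ell^{3/2}/2$, and Eq.~(\ref{eq:trans}) gives $a_1-a_2\ge c\,\ell^2=c\,\tau^{4/3}$. This completes the proof of Theorem~\ref{thm}.

\end{document}
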